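\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Anc}{\operatorname{Anc}}

\begin{document}

\title{Minimal generating sets and perfect rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nashier and Nichols asked in 1991 whether, over a right perfect ring, every
generating set of a right module contains a minimal generating set. We show in
ZFC that the answer is negative. If $R$ is any ring with three non-zero pairwise
orthogonal idempotents, then the free right $R$-module of rank $2^{\aleph_0}$ has
a generating set no subset of which is a minimal generating set. This applies,
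for instance, to a product of three fields and to $\Z/30\Z$, and so it also
solves a problem of Hrbek and R\r{u}\v{z}i\v{c}ka. The number three is best
possible: over a commutative ring, all generating sets of all modules contain
minimal ones if and only if the ring is perfect and has at most two maximal
ideals.
\end{abstract}

\maketitle

\section{Introduction}

A generating set of a right module $M_R$ is \emph{minimal} if none of its proper
subsets generates $M_R$. Following \cite{HR}, we call $M_R$ \emph{regularly
weakly based} if every generating set of $M_R$ contains a minimal one. Finitely
generated modules and vector spaces have this property. Nashier and Nichols
\cite{NN} proved that if all right $R$-modules are regularly weakly based, then
$R$ is right perfect, and they asked whether the converse is true.

A positive answer was claimed in \cite{Zhou}; see the erratum \cite{ZhouErr}.
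Hrbek and R\r{u}\v{z}i\v{c}ka reduced the question to semisimple rings and
deduced that the answer is positive for local perfect rings
\cite[Proposition~2.4 and Corollary~2.5]{HR}. They left it open even for finite
products of fields \cite[Problem~5.1]{HR}, a case to which they had also reduced
the description of the regularly weakly based modules over Dedekind domains. The
corresponding problem in linear algebra, about spanning families of subspaces of
bounded dimension, is the subject of \cite{HHR}. Its analogue for sets has a
positive solution: every cover by sets of bounded finite size has a minimal
subcover \cite{BZ}.

To see where the difficulty lies, consider a direct sum
$\bigoplus_{n<\omega}x_nR$ of pairwise non-isomorphic simple modules. The
elements $x_0+\dots+x_n$ generate a strictly ascending chain of submodules whose
union is the whole module, so they form a generating set that contains no
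minimal one \cite[Section~5]{HR}. Over a semisimple ring there is no such chain,
because cyclic modules have bounded length. For example, a module over
$k\times k\times k$ is a triple of vector spaces over the field $k$, and a
generator contributes only one vector to each of them.

We show that three vectors are nevertheless enough. If $R$ has three non-zero
pairwise orthogonal idempotents, then the free module of rank $2^{\aleph_0}$ is
not regularly weakly based (Theorem~\ref{main}). Hence both the question of
Nashier and Nichols and \cite[Problem~5.1]{HR} have a negative answer. For the
proof, we attach to a minimal generating set $Y$ a submodule $F(Y)$ that is
disjoint from $Y$ and contains everything that two different members of $Y$ both
generate (Section~\ref{prelim}). We then build a generating set along a countable
forest whose nodes are coloured by the three idempotents. If it contained a
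minimal generating set $Y$, then $F(Y)$ would determine a marking of the forest
of a kind that cannot exist. See Sections~\ref{forest} and~\ref{three}.

With two idempotents the behaviour can be different. In Section~\ref{two}, a
fixed point argument gives a positive answer when $R/J(R)$ is a product of two
division rings. This decides the question for every ring $R$ except the right
perfect rings with $R/J(R)\cong M_2(D)$, $D$ a division ring
(Theorem~\ref{classification}). In particular, it decides it for all commutative
rings. Section~\ref{examples} contains examples concerning abelian groups,
Dedekind domains, families of subspaces and infinite matroids.

\smallskip

Rings are associative with $1\ne0$, and modules are right modules. We write
$J(R)$ for the Jacobson radical of $R$, $\langle Y\rangle$ for the submodule
generated by $Y$, and $\cc$ for $2^{\aleph_0}$.

\section{Preliminaries. The submodule $F(Y)$}\label{prelim}

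Recall that $R$ is right perfect if and only if $R/J(R)$ is semisimple and
$J(R)$ is right $T$-nilpotent. In this case $MJ(R)$ is superfluous in $M$ for
every module $M_R$ \cite[Lemma~28.3 and Theorem~28.4]{AF}. Therefore a subset of
$M$ generates $M$ if and only if its image generates $M/MJ(R)$.

Now let $R$ be arbitrary. For a minimal generating set $Y$ of a non-zero module
$M_R$, put
\[
F(Y):=\bigcap_{y\in Y}\langle Y\setminus\{y\}\rangle .
\]

\begin{lemma}\label{shared}
Let $Y$ be a minimal generating set of a non-zero module $M_R$. Then:

{\rm (1)} $Y\cap F(Y)=\emptyset$.

{\rm (2)} If $m\in M$, $r\in R$, and $y,y'$ are distinct elements of $Y$ such that
$m\equiv yr\equiv y'r$ modulo $F(Y)$, then $m\in F(Y)$.
\end{lemma}

\begin{proof}
(1) By minimality, $y\notin\langle Y\setminus\{y\}\rangle$ for every $y\in Y$.

(2) Let $z\in Y$. One of $y,y'$ is different from $z$, say $y$. Then
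$m\in yR+F(Y)\subseteq\langle Y\setminus\{z\}\rangle$.
\end{proof}

\section{A forest with three colours}\label{forest}

Let $\Sigma$ be the set of all finite sequences of natural numbers (zero
included), and let $\Sigma^+$ be the set of the non-empty ones. For
$\sigma\in\Sigma$ and $t<\omega$, we write $\sigma t$ for $\sigma$ followed by
$t$. Every element of $\Sigma^+$ can be written in this form in exactly one way.
Let $P$ be the set of all finite sequences of elements of $\Sigma^+$. For
$\varphi\in P$ and $\tau\in\Sigma^+$, we write $\varphi*\tau$ for $\varphi$
followed by the single entry $\tau$. For an infinite sequence $\beta$ of any
kind, $\beta|j$ denotes $(\beta(0),\dots,\beta(j-1))$.

Our forest has three kinds of \emph{nodes}, indexed by $\varphi\in P$,
$\sigma\in\Sigma$ and $t<\omega$:
\[
a(\varphi,\sigma)\ \text{of colour }1,\qquad
b(\varphi,\sigma,t)\ \text{of colour }2,\qquad
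c(\varphi,\sigma,t)\ \text{of colour }3 .
\]
Different expressions denote different nodes. The roots are the nodes
$a(\emptyset,\sigma)$, and:
\begin{itemize}
\item the children of $a(\varphi,\sigma)$ are the nodes $b(\varphi,\sigma,t)$,
$t<\omega$;
\item the only child of $b(\varphi,\sigma,t)$ is $c(\varphi,\sigma,t)$;
\item the children of $c(\varphi,\sigma,t)$ are the nodes
$a(\varphi*(\sigma t),\rho)$, $\rho\in\Sigma$.
\end{itemize}
Ancestors and descendants are always meant to be proper. Observe that
$a(\varphi,\sigma t)$ is \emph{not} a descendant of $a(\varphi,\sigma)$. In fact,
for a fixed $\varphi$, all the nodes $a(\varphi,\sigma)$ have the same finite set
of ancestors $\Anc(\varphi)$. We have $\Anc(\emptyset)=\emptyset$ and
\begin{equation}\label{anc}
\Anc(\varphi*(\sigma t))=\Anc(\varphi)\cup
\{a(\varphi,\sigma),\,b(\varphi,\sigma,t),\,c(\varphi,\sigma,t)\}.
\end{equation}

A \emph{block} is a set of nodes of one of the following three forms:
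\begin{align*}
A(\eta)&:=\{\,a(\eta|n,\eta(n))\mid n<\omega\,\}
 &&(\eta\in(\Sigma^+)^\omega),\\
B(\varphi,\beta)&:=\{\,b(\varphi,\beta|j,\beta(j)+1)\mid j<\omega\,\}
 &&(\varphi\in P,\ \beta\in\omega^\omega),\\
C(\varphi,\sigma)&:=\{\,c(\varphi,\sigma,t)\mid t<\omega\,\}
 &&(\varphi\in P,\ \sigma\in\Sigma).
\end{align*}
There are $\cc$ blocks. Each of them is countable and consists of nodes of a
single colour, which we call the \emph{colour of the block}.

\begin{proposition}\label{marking}
Let $\mathcal S$ be any set of blocks, and call a node \emph{marked} if it
belongs to some member of $\mathcal S$. Then there exists a block $S$ with one
of the following two properties.

{\rm (i)} No node of $S$ is marked, and no node of $S$ has a marked ancestor.

{\rm (ii)} There is a colour $d$, different from the colour of $S$, such that
every node of $S$ has a marked descendant of colour $d$, and no node of $S$ has a
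marked ancestor of colour $d$.
\end{proposition}

\begin{proof}
Assume that no block satisfies (i) or (ii). The failure of (ii) can be restated
as follows.
\begin{itemize}
\item[$(*)$] If $S$ is a block, $d$ is a colour different from that of $S$, and
no node of $S$ has a marked ancestor of colour $d$, then some node of $S$ has no
marked descendant of colour $d$.
\end{itemize}
Say that $\varphi\in P$ is \emph{clean} if $\Anc(\varphi)$ contains no marked
node. We claim that \emph{for every clean $\varphi$ there exists
$\tau\in\Sigma^+$ such that $\varphi*\tau$ is clean and $a(\varphi,\tau)$ has a
marked child.} Fix a clean $\varphi$. We prove the claim in three steps.

\smallskip

\emph{Step 1. There exists $\beta\in\omega^\omega$ such that
$a(\varphi,\beta|j)$ is unmarked for every $j<\omega$.}

The node $a(\varphi,\emptyset)$ lies in no block, so it is unmarked. Hence it
suffices to show that if $a(\varphi,\sigma)$ is unmarked, then
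$a(\varphi,\sigma t)$ is unmarked for some $t$. The ancestors of colour $1$ of the
nodes of $C(\varphi,\sigma)$ belong to $\Anc(\varphi)\cup\{a(\varphi,\sigma)\}$, so
they are unmarked. By $(*)$, there is a $t$ such that $c(\varphi,\sigma,t)$ has no
marked descendant of colour~$1$. Suppose that $a(\varphi,\sigma t)$ is marked.
Then there are $A(\eta)\in\mathcal S$ and $n<\omega$ with $\eta|n=\varphi$ and
$\eta(n)=\sigma t$. The block $A(\eta)$ also contains
$a(\varphi*(\sigma t),\eta(n+1))$, which is therefore a marked child of
$c(\varphi,\sigma,t)$. This contradicts the choice of $t$.

\smallskip

\emph{Step 2. There exists $\sigma\in\Sigma$ such that $a(\varphi,\sigma)$ and all
the nodes $c(\varphi,\sigma,t)$, $t<\omega$, are unmarked.}

Take $\beta$ as in Step~1. The ancestors of colour $3$ of the nodes of
$B(\varphi,\beta)$ belong to $\Anc(\varphi)$, so they are unmarked. By $(*)$, there
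is a $j$ such that $b(\varphi,\beta|j,\beta(j)+1)$ has no marked descendant of
colour $3$. Put $\sigma:=\beta|j$. Then $c(\varphi,\sigma,\beta(j)+1)$ is unmarked,
so that $C(\varphi,\sigma)\notin\mathcal S$. Since $C(\varphi,\sigma)$ is the only
block containing any of the nodes $c(\varphi,\sigma,t)$, all these nodes are
unmarked. The node $a(\varphi,\sigma)$ is unmarked by Step~1.

\smallskip

\emph{Step 3. The choice of $\tau$.}

Take $\sigma$ as in Step~2, and let $j$ be its length. The block
$C(\varphi,\sigma)$ does not satisfy (i). By Step~2 and because $\varphi$ is
clean, this forces $b(\varphi,\sigma,s)$ to be marked for some $s$. Let $s$ be the
least such number. There is a block $B(\varphi,\gamma)\in\mathcal S$ with
$\gamma|j=\sigma$ and $\gamma(j)+1=s$. Put
\[
t:=\gamma(j),\qquad \tau:=\sigma t=\gamma|(j+1).
\]
As $t<s$, the node $b(\varphi,\sigma,t)$ is unmarked. Thus $\varphi*\tau$ is clean
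by \eqref{anc} and Step~2. Moreover, $b(\varphi,\tau,\gamma(j+1)+1)$ belongs to
$B(\varphi,\gamma)$, so it is a marked child of $a(\varphi,\tau)$. This proves the
claim.

\smallskip

The empty sequence is clean. Applying the claim repeatedly, we get a sequence
$\eta\in(\Sigma^+)^\omega$ such that, for every $n$, the sequence $\eta|n$ is clean
and the node $a(\eta|n,\eta(n))$ has a marked child. These children have colour
$2$, and no node of $A(\eta)$ has a marked ancestor. Hence $A(\eta)$ satisfies
(ii) with $d=2$, a contradiction.
\end{proof}

\section{The case of three orthogonal idempotents}\label{three}

\emph{In this section, $R$ is a ring containing three non-zero pairwise
orthogonal idempotents $e_1,e_2,e_3$.} Replacing $e_3$ with $1-e_1-e_2$, we may
assume that $e_1+e_2+e_3=1$.

We first construct an index set $V$. Its elements, called \emph{symbols}, will be
triples $v=(S_v,h_v,\xi_v)$ in which $S_v$ is a block, $h_v$ is a function with
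domain $S_v$, and $\xi_v<\cc$ is an ordinal. Fix an auxiliary object $\bot$. Given
a set $U$ of such triples and a node $p$, define
\[
T(U,p):=\{\bot\}\cup\{\,(u,q)\mid u\in U,\ q\in S_u,\
q\text{ is a descendant of }p\,\}.
\]
By recursion on $\alpha<\omega_1$, let $V_\alpha$ be the set of all triples
$(S,h,\xi)$ such that $S$ is a block, $\xi<\cc$, and $h$ is a function on $S$ with
$h(p)\in T(\bigcup_{\alpha'<\alpha}V_{\alpha'},p)$ for every $p\in S$. Set
$V:=\bigcup_{\alpha<\omega_1}V_\alpha$. Since blocks are countable and
$\omega_1$ is regular, we have, for every block $S$, every function $h$ on $S$
and every $\xi<\cc$,
\begin{equation}\label{closed}
(S,h,\xi)\in V\quad\Longleftrightarrow\quad h(p)\in T(V,p)\text{ for all }p\in S .
\end{equation}

The \emph{colour} $d(v)$ of a symbol $v$ is the colour of $S_v$. From
$\cc^{\aleph_0}=\cc$ we get inductively that $|V_\alpha|\le\cc$ for all $\alpha$, so
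$|V|\le\cc$. The symbols $v$ with $h_v$ constantly equal to $\bot$ show that there
are exactly $\cc$ symbols of each colour. Therefore
\[
M:=\bigoplus_{v\in V}e_{d(v)}R\;\cong\;(e_1R\oplus e_2R\oplus e_3R)^{(\cc)}
=R^{(\cc)}.
\]
Let $m_v\in M$ be the element whose $v$-th coordinate is $e_{d(v)}$ and whose
other coordinates are zero. The elements $m_v$ are non-zero, they generate $M$,
and
\begin{equation}\label{colour}
m_ve_d=m_v\ \text{ if } d=d(v),\qquad m_ve_d=0\ \text{ if } d\ne d(v).
\end{equation}
Put $x(\bot):=0$ and, by recursion on the least $\alpha$ with $v\in V_\alpha$,
\begin{equation}\label{defx}
x(v,p):=m_v+x(h_v(p))\qquad(v\in V,\ p\in S_v).
\end{equation}
Finally, let
\[
X:=\{\,x(v,p)\mid v\in V,\ p\in S_v\,\}.
\]

\begin{lemma}\label{shape}
{\rm (1)} The set $X$ generates $M$.

{\rm (2)} Let $u\in V$, and let $y\in X$ have non-zero $u$-th coordinate. Then
there is a node $p\in S_u$ such that
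\[
y=z+m_u+x(h_u(p)),
\]
where $z$ is a finite, possibly empty, sum of elements $m_v$, for symbols $v$
such that $S_v$ contains an ancestor of $p$.
\end{lemma}

\begin{proof}
(1) By \eqref{defx}, every $m_v$ is a difference of two elements of $X\cup\{0\}$.

(2) Write $y=x(v_1,p_1)$, and put $(v_{i+1},p_{i+1}):=h_{v_i}(p_i)$ as long as
$h_{v_i}(p_i)\ne\bot$. The symbol $v_{i+1}$ appears at an earlier stage of the
construction than $v_i$, so the process stops at some pair $(v_n,p_n)$. We have
$p_i\in S_{v_i}$ for all $i$, each $p_i$ with $i<n$ is an ancestor of $p_{i+1}$,
and $y=m_{v_1}+\dots+m_{v_n}$. Hence $u=v_i$ for some $i$. Take $p:=p_i$ and
$z:=m_{v_1}+\dots+m_{v_{i-1}}$.
\end{proof}

We now come to our main result.

\begin{theorem}\label{main}
Let $R$ be a ring with three non-zero pairwise orthogonal idempotents. Then the
free module $R^{(\cc)}$ has a generating set that contains no minimal generating
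set.
\end{theorem}

\begin{proof}
We show that the generating set $X$ of $M\cong R^{(\cc)}$ has this property.
Suppose that $Y\subseteq X$ is a minimal generating set of $M$, and put
$F:=F(Y)$. Since $Y$ generates $M$, for every symbol $u$ some element of $Y$ has
non-zero $u$-th coordinate.

Apply Proposition~\ref{marking} to
\[
\mathcal S:=\{\,S_v\mid v\in V,\ m_v\notin F\,\}.
\]
Thus a node $q$ is marked if and only if there is a symbol $v$ with $q\in S_v$
and $m_v\notin F$. In particular,
\begin{equation}\label{unmarked}
m_v\in F\quad\text{whenever $S_v$ contains an unmarked node.}
\end{equation}
Let $S$ be a block as in the proposition.

Assume first that $S$ satisfies (i). Let $u:=(S,h,0)$, where $h$ is constantly
equal to $\bot$, and choose $y\in Y$ with non-zero $u$-th coordinate. By
Lemma~\ref{shape}(2), $y$ is a sum of elements $m_v$ such that $S_v$ contains
either a node of $S$ or an ancestor of a node of $S$. All these nodes are
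unmarked, so $y\in F$ by \eqref{unmarked}. This contradicts
Lemma~\ref{shared}(1).

Now assume that $S$ satisfies (ii) with the colour $d$. Let $p\in S$. The node $p$
has a marked descendant $q$ of colour $d$, so there is a symbol $v$ with
$q\in S_v$ and $m_v\notin F$. As $d(v)=d$, formulas \eqref{colour} and
\eqref{defx} give
\[
x(v,q)e_d-x(h_v(q))e_d=m_v\notin F .
\]
Both $(v,q)$ and $h_v(q)$ belong to $T(V,p)$. Hence one of them, which we call
$h(p)$, satisfies
\begin{equation}\label{choice}
h(p)\in T(V,p)\qquad\text{and}\qquad x(h(p))e_d\notin F .
\end{equation}
This defines a function $h$ on $S$. By \eqref{closed}, the triples
$u_\xi:=(S,h,\xi)$, $\xi<\cc$, are pairwise distinct symbols. For each $\xi$, choose
$y_\xi\in Y$ with non-zero $u_\xi$-th coordinate, and write
\[
y_\xi=z_\xi+m_{u_\xi}+x(h(p_\xi))
\]
with $p_\xi\in S$ and $z_\xi$ as in Lemma~\ref{shape}(2).

Multiply this equality by $e_d$. The colour of $S$ is not $d$, so
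$m_{u_\xi}e_d=0$. The element $z_\xi e_d$ is a sum of elements $m_v$ such that
$d(v)=d$ and $S_v$ contains an ancestor of $p_\xi$. Such an ancestor has colour
$d$, hence it is unmarked by (ii). Therefore $z_\xi e_d\in F$ by
\eqref{unmarked}, and
\begin{equation}\label{cong}
y_\xi e_d\equiv x(h(p_\xi))e_d\pmod F .
\end{equation}

Since $S$ is countable and $\cc$ is not, there is a node $p\in S$ such that
$p_\xi=p$ for infinitely many $\xi$. An element of $M$ has only finitely many
non-zero coordinates, so among these indices there are $\xi,\xi'$ with
$y_\xi\ne y_{\xi'}$. Now \eqref{cong} and Lemma~\ref{shared}(2) yield
$x(h(p))e_d\in F$, contrary to \eqref{choice}.
\end{proof}

A product of three fields is semisimple, hence perfect. Thus we obtain:

\begin{corollary}\label{answer}
The question of Nashier and Nichols and \cite[Problem~5.1]{HR} have a negative
answer: over every product of three fields there is a module that is not
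regularly weakly based.
\end{corollary}

\section{The case $R/J(R)\cong D_1\times D_2$}\label{two}

\emph{In this section, $D_1$ and $D_2$ are division rings.} We show that
Theorem~\ref{main} fails with two idempotents in place of three. The proof of the
next lemma is the fixed point method that Fleiner \cite{Fleiner} used for stable
matchings and matroid kernels; see \cite{Joo} for related arguments with infinite
matroids. We were not able to consult \cite{HHR}, and we claim no priority for
Lemma~\ref{twospaces} and Proposition~\ref{positive}.

\begin{lemma}\label{twospaces}
Let $X$ be a set. For $i=1,2$, let $W_i$ be a right vector space over $D_i$, and
let $\pi_i\colon X\to W_i$ be a mapping whose image spans $W_i$. Then there is a
subset $Y$ of $X$ that is minimal among the subsets for which $\pi_i(Y)$ spans
$W_i$ for both $i=1$ and $i=2$.
\end{lemma}

\begin{proof}
Fix a well-ordering $<$ of $X$. For $Z\subseteq X$ and $i=1,2$, let $\Phi_i(Z)$ be
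the set of all $x\in X$ such that $\pi_i(x)$ does not belong to the span of
$\pi_i(Z\cup\{\,x'\in X\mid x'<x\,\})$. Then $\Phi_i(Z)$ is disjoint from $Z$, and
the family $(\pi_i(x))_{x\in\Phi_i(Z)}$ is a basis of $W_i$ modulo the span of
$\pi_i(Z)$. Indeed, it is spanning by transfinite induction, and a non-trivial
linear relation is ruled out by considering the largest index that occurs in it.

The mappings $\Phi_1$ and $\Phi_2$ reverse inclusions, so $\Phi_1\Phi_2$ preserves
them. By the Knaster--Tarski theorem, $\Phi_1\Phi_2$ has a fixed point $Y_1$,
namely the union of all $Z\subseteq X$ with $Z\subseteq\Phi_1\Phi_2(Z)$. Put
$Y_2:=\Phi_2(Y_1)$, so that $Y_1=\Phi_1(Y_2)$, and let
\[
Y:=Y_1\cup Y_2=\Phi_1(Y_2)\cup Y_2=Y_1\cup\Phi_2(Y_1).
\]
By the previous paragraph, $\pi_i(Y)$ spans $W_i$ for $i=1,2$, and for every
$x\in Y_i$ the vector $\pi_i(x)$ is not in the span of $\pi_i(Y\setminus\{x\})$.
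Hence $Y$ is minimal.
\end{proof}

\begin{proposition}\label{positive}
Let $R$ be a right perfect ring such that $R/J(R)\cong D_1$ or
$R/J(R)\cong D_1\times D_2$. Then every right $R$-module is regularly weakly
based.
\end{proposition}

\begin{proof}
Let $X$ be a generating set of a module $M_R$. We can write
$M/MJ(R)=W_1\oplus W_2$, where $W_i$ is a vector space over $D_i$, and $W_2=0$ in
the first case. Let $\pi_i\colon M\to W_i$ be the canonical mappings. Every
submodule of $W_1\oplus W_2$ is the direct sum of its two projections. Since
$MJ(R)$ is superfluous, a subset $Y$ of $M$ generates $M$ if and only if
$\pi_i(Y)$ spans $W_i$ for $i=1,2$. Now apply Lemma~\ref{twospaces}.
\end{proof}

Combining this with Theorem~\ref{main}, we get our second main result.

\begin{theorem}\label{classification}
Let $R$ be a ring such that $R/J(R)$ is not isomorphic to the ring of $2\times2$
matrices over a division ring. The following conditions are equivalent:

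{\rm (a)} Every generating set of every right $R$-module contains a minimal
generating set.

{\rm (b)} $R$ is right perfect, and $R/J(R)$ is a division ring or a product of
two division rings.

\noindent In particular, a commutative ring satisfies {\rm (a)} if and only if it
is perfect and has at most two maximal ideals.
\end{theorem}

\begin{proof}
(b)${}\Rightarrow{}$(a) is Proposition~\ref{positive}.

(a)${}\Rightarrow{}$(b). The ring $R$ is right perfect by \cite{NN} (see also
\cite[Proposition~2.4(1)]{HR}), so $R/J(R)$ is semisimple. Condition (a) passes to
$R/J(R)$, because every $R/J(R)$-module is an $R$-module with the same generating
sets. By Theorem~\ref{main}, $R/J(R)$ does not contain three non-zero pairwise
orthogonal idempotents. By the Artin--Wedderburn theorem, it is a division ring,
a product of two division rings, or a ring of $2\times 2$ matrices over a division
ring. The last case is excluded by hypothesis.
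\end{proof}

\section{Examples}\label{examples}

\begin{example}
Theorem~\ref{main} applies to the simple artinian rings $M_n(D)$, where $n\ge3$ and
$D$ is a division ring, and to the Boolean ring $(\Z/2\Z)^3$. No ring with fewer
than eight elements gives a counterexample, by Proposition~\ref{positive}.

For $n\ge2$, Theorem~\ref{classification} shows that all abelian groups
annihilated by $n$ are regularly weakly based if and only if $n$ has at most two
prime divisors. For instance, $(\Z/30\Z)^{(\cc)}$ is not regularly weakly based,
although each of its three primary components is. So a finite direct sum of
regularly weakly based modules need not be regularly weakly based.
\end{example}

Let $R$ be a Dedekind domain that is not a field. By \cite[Theorem~4.5]{HR}, every
regularly weakly based $R$-module is the direct sum of a finitely generated
projective module and a bounded module, that is, a module with non-zero
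annihilator. The converse was left open in \cite[Section~5]{HR}.

\begin{corollary}
Let $R$ be a Dedekind domain that is not a field. All direct sums of a finitely
generated projective $R$-module and a bounded $R$-module are regularly weakly
based if and only if $R$ has at most two maximal ideals.
\end{corollary}

\begin{proof}
If $I$ is the product of three distinct maximal ideals, then $R/I$ is a product
of three fields, and the bounded module $(R/I)^{(\cc)}$ is not regularly weakly
based by Theorem~\ref{main}. Conversely, suppose that $R$ has at most two maximal
ideals. For every non-zero proper ideal $I$, the ring $R/I$ is artinian with at
most two maximal ideals. Hence all bounded modules are regularly weakly based by
Proposition~\ref{positive}. To conclude, use \cite[Lemma~3.1]{HR}: if $K$ is a
finitely generated submodule of $M$, then $M$ is regularly weakly based if and
only if $M/K$ is.
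\end{proof}

\begin{example}
Let $D$ be a division ring. Then \emph{a vector space of dimension $\cc$ over $D$
is spanned by a set of subspaces of dimension at most $3$ that has no minimal
spanning subset.} To see this, take $M$ and $X$ as in Section~\ref{three} for
$R=D\times D\times D$, and view $M$ as a vector space over the diagonal copy of
$D$. The subspaces $xR=xe_1D+xe_2D+xe_3D$, $x\in X$, span $M$. If some of them formed
a minimal spanning set, then choosing one generator $x\in X$ for each of these
would give a minimal generating set of $M_R$ contained in $X$.
\end{example}

\begin{example}
In the previous example, let $D$ be a field. For $i=1,2,3$, the family of vectors
$(xe_i)_{x\in X}$ defines a finitary matroid on $X$, and a subset of $X$ generates
$M_R$ exactly when it is spanning in all three matroids. Hence \emph{there are
three finitary matroids on a common ground set that have no minimal common
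spanning set.} Passing to complements, their duals have no maximal common
independent set.
\end{example}

\begin{remark}
Two further questions are not settled here. One is whether every module over
$M_2(D)$ is regularly weakly based. The other is whether the rank $\cc$ in
Theorem~\ref{main} can be lowered to $\aleph_1$ without assuming the continuum
hypothesis.
\end{remark}

\end{document}
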